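\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\Ht}{\widetilde{H}^s(\Omega)}

\begin{document}

\title[Uniqueness in the fractional Calder\'on problem]{A short proof of uniqueness in the fractional Calder\'on problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ghosh, Salo and Uhlmann that a bounded potential in the fractional Schr\"odinger equation is determined by exterior measurements on two arbitrary open sets. The proof covers every bounded open set, every dimension and every order $0<s<1$. Unique continuation for the fractional Laplacian is read off from the Taylor series of one explicit analytic function, and two applications of it identify the potential. No Carleman estimates, polynomial approximation or Runge approximation are needed.
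\end{abstract}

\maketitle

\section{Introduction} \label{sec_introduction}

This note is about the fractional Calder\'on problem, introduced by Ghosh, Salo and Uhlmann \cite{GSU}. One prescribes the values of a solution of a nonlocal equation outside a body, observes the response in some other exterior region, and tries to recover a coefficient inside the body. The uniqueness theorem of \cite{GSU} is the starting point of a large literature, and our aim is to prove it with as few tools as possible.

To state the problem, let $\Omega \subset \mR^n$ be a bounded open set with exterior $\Omega_e = \mR^n \setminus \overline{\Omega}$, and let $0<s<1$. We consider potentials $q \in L^{\infty}(\Omega)$ for which zero is not a Dirichlet eigenvalue:
\begin{equation} \label{no_eigenvalue}
u \in H^s(\mR^n), \ \ ((-\Delta)^s+q)u = 0 \text{ in $\Omega$}, \ \ u|_{\Omega_e} = 0 \quad \Longrightarrow \quad u = 0.
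\end{equation}
Each $f \in C^{\infty}_c(\Omega_e)$ is then the exterior value of exactly one solution $u_f \in H^s(\mR^n)$ of $((-\Delta)^s+q)u=0$ in $\Omega$. The measurements are described by the Dirichlet-to-Neumann map (DN map),
\[
\Lambda_q f|_{\Omega_e} = (-\Delta)^s u_f|_{\Omega_e}.
\]

The result to be proved is \cite[Theorem 1.1]{GSU}. The 2016 preprint, whose numbering we follow, states it for $n \geq 2$. The dimension plays no role below.

\begin{Theorem} \label{thm_main}
Suppose that $n \geq 1$, that $0<s<1$, and that $\Omega \subset \mR^n$ is open and bounded. Let $W_1$ and $W_2$ be nonempty open subsets of $\Omega_e$. Two potentials $q_1, q_2 \in L^{\infty}(\Omega)$ which satisfy \eqref{no_eigenvalue} and
\[
\Lambda_{q_1} f|_{W_2} = \Lambda_{q_2} f|_{W_2}, \qquad f \in C^{\infty}_c(W_1),
\]
are equal almost everywhere in $\Omega$.
\end{Theorem}

The original proof has three parts: a unique continuation theorem, a Runge approximation theorem deduced from it by duality, and an integral identity into which approximating solutions are inserted. We will need only the first of these, in the following form.

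\begin{Theorem} \label{thm_uniqueness}
Let $0<s<1$ and let $W \subset \mR^n$ be open and nonempty. The only function $v \in L^2(\mR^n)$ with $v|_W = (-\Delta)^s v|_W = 0$ is $v=0$.
\end{Theorem}

This property goes back to Riesz \cite{Riesz}, who used the Kelvin transform and moments. In \cite{GSU} it is derived from the Caffarelli--Silvestre extension \cite{CS} and the Carleman estimates of R\"uland \cite{Ruland}, and there is also a proof by the heat semigroup \cite{GU}. The most elementary earlier proofs that we know are those of Ilmavirta and M\"onkk\"onen \cite{IM}, for Riesz potentials, and of Berger and Schilling \cite{BS}. Both show that the span of the derivatives of the kernel contains the kernel times any polynomial in $y/\abs{y}^2$, and then use the density of polynomials. A related density theorem is due to Krylov \cite{Krylov}.

Our proof of Theorem \ref{thm_uniqueness} uses the function
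\[
U(x,t) = \int \frac{v(y)}{(\abs{x-y}^2+t)^{n/2+s}} \,dy.
\]
Since $v$ vanishes in $W$, this function is analytic \emph{across} $W \times \{0\}$. On that set $\partial_t^k U$ is a constant multiple of $\Delta^k (-\Delta)^s v$, which is zero. Hence $U \equiv 0$, and letting $t \to 0^+$ in $t^s U$ gives $v=0$.

The ingredients have precedents. Up to a factor and a change of variables, the kernel of $U$ is the Poisson kernel of \cite{CS}. Applying powers of the Laplacian to $\abs{x}^{-a}$ is a step in Riesz's argument as presented in \cite[Remark 4.2]{GSU}, and the same identity is used in \cite{Krylov, BS}. Analyticity across the boundary is used for $s=1/2$ in \cite[Remark 4.1]{GSU}. Banerjee and Garofalo \cite{BG} obtain unique continuation for nonlocal parabolic equations from an analyticity theorem for the degenerate extension equation. Our observation is that for $U$ the analyticity is visible in the formula, so that neither an extension equation nor a density theorem has to be studied.

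Theorem \ref{thm_main} follows by applying Theorem \ref{thm_uniqueness} once in $W_2$ and once in $W_1$. The first application gives $(q_1-q_2)u_f = 0$ in $\Omega$. This step comes from the single measurement result of \cite{GRSU}, see also \cite{HL}. Those works use less data and must go on to study the zero set of a solution, which for bounded potentials they do by Carleman estimates when $s \geq 1/4$. We instead apply Theorem \ref{thm_uniqueness} to the solution of one Dirichlet problem, with source $q_1-q_2$. The computation that allows this is the duality calculation in the proof of \cite[Lemma 5.1]{GSU}. Carried out for this one source, it makes the approximation theorem, the integral identity and the passage to the limit in products of solutions unnecessary.

Section \ref{sec_preliminaries} contains the standard material needed to define the DN map. Theorem \ref{thm_uniqueness} is proved in Section \ref{sec_uniqueness}, and Theorem \ref{thm_main} in Section \ref{sec_inverse_problem}. No result from the papers discussed above is assumed.

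\section{Fractional Laplacian} \label{sec_preliminaries}

\subsection{Notation}

As in \cite{GSU}, potentials and solutions are real valued. We write $(\,\cdot\,,\,\cdot\,)$ for the $L^2$ pairing on $\mR^n$ and for its extension to distributions. The space $\Ht$ is the closure of $C^{\infty}_c(\Omega)$ in $H^s(\mR^n)$. Its elements vanish almost everywhere outside $\Omega$. Since $\Omega$ is bounded, the inclusion $\Ht \subset L^2(\mR^n)$ is compact by Rellich's theorem, with no condition on $\partial \Omega$.

The operator $(-\Delta)^s$ is the Fourier multiplier with symbol $\abs{\xi}^{2s}$. It is symmetric and maps $H^r(\mR^n)$ to $H^{r-2s}(\mR^n)$ for every real $r$. We use the classical formula \cite[Proposition 3.3]{DPV}
\[
(-\Delta)^s \varphi(y) = c_{n,s} \ \mathrm{p.v.} \int_{\mR^n} \frac{\varphi(y)-\varphi(x)}{\abs{x-y}^{n+2s}} \,dx, \qquad \varphi \in C^{\infty}_c(\mR^n),
\]
where $c_{n,s} > 0$. Suppose that $v \in L^2(\mR^n)$ vanishes in an open set $W$. Inserting this formula in $(v,(-\Delta)^s \varphi)$ for $\varphi \in C^{\infty}_c(W)$ and using Fubini's theorem, we get
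\begin{equation} \label{off_support}
(-\Delta)^s v(x) = -c_{n,s} \int_{\mR^n \setminus W} \frac{v(y)}{\abs{x-y}^{n+2s}} \,dy, \qquad x \in W,
\end{equation}
in the sense of distributions in $W$.

\subsection{Dirichlet problem}

For $q \in L^{\infty}(\Omega)$, define a bounded symmetric bilinear form on $H^s(\mR^n)$ by
\[
B_q(w,\varphi) = ((-\Delta)^{s/2} w, (-\Delta)^{s/2} \varphi) + \int_{\Omega} q w \varphi \,dx.
\]
If $w \in H^s(\mR^n)$ and $F \in L^2(\Omega)$, then by the definition of $\Ht$ the equation $((-\Delta)^s+q)w = F$ holds in $\Omega$ exactly when
\begin{equation} \label{weak_form}
B_q(w,\varphi) = \int_{\Omega} F \varphi \,dx, \qquad \varphi \in \Ht.
\end{equation}

\begin{Lemma} \label{lemma_solvability}
Assume \eqref{no_eigenvalue}. For each $F \in L^2(\Omega)$, exactly one $w \in \Ht$ satisfies \eqref{weak_form}.
\end{Lemma}
\begin{proof}
Give $\Ht$ the equivalent inner product $B_0(w,\varphi) + (w,\varphi)$. The form $B_q$ differs from it by a form that is bounded on $L^2 \times L^2$. By Rellich's theorem, $B_q$ is therefore represented on $\Ht$ by the identity plus a compact operator. This sum is injective by \eqref{no_eigenvalue}, and so it is invertible by the Fredholm alternative.
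\end{proof}

\subsection{DN map}

Let $f \in C^{\infty}_c(\Omega_e)$. Adding to $f$ the function given by Lemma \ref{lemma_solvability} for $F = -(-\Delta)^s f|_{\Omega}$, we obtain the unique $u_f$ with
\[
((-\Delta)^s+q)u_f = 0 \text{ in $\Omega$}, \qquad u_f - f \in \Ht.
\]
The DN map is defined in \cite{GSU} by $(\Lambda_q f, g) = B_q(u_f,g)$. For $g \in C^{\infty}_c(\Omega_e)$ the term containing $q$ is zero, so $\Lambda_q f|_{\Omega_e} = (-\Delta)^s u_f|_{\Omega_e}$ as in the introduction.

\section{Uniqueness properties} \label{sec_uniqueness}

\begin{proof}[Proof of Theorem \ref{thm_uniqueness}]
We may assume that $W$ is a ball. Put $K = \mR^n \setminus W$ and
\[
D = \{ (x,t) \in \mR^n \times \mR \,;\, t > -\mathrm{dist}(x,K)^2 \}.
\]
This is the region above a continuous graph, so it is open and connected. It contains both $W \times \{0\}$ and the half space $\{t>0\}$. Define
\[
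U(x,t) = \int_K \frac{v(y)}{(\abs{x-y}^2+t)^{n/2+s}} \,dy, \qquad (x,t) \in D.
\]

The function $U$ is real-analytic in $D$, and it may be differentiated under the integral sign. Indeed, at a given point of $D$ there is $\delta>0$ such that the polynomial $Q = \sum_j (x_j-y_j)^2 + t$ is at least $2\delta(1+\abs{y}^2)$ for all $y \in K$. A complex perturbation of $(x,t)$ of size $\varepsilon \leq 1$ changes $Q$ by at most $C\varepsilon(1+\abs{y})$. Thus $\mathrm{Re}\,Q \geq \delta(1+\abs{y}^2)$ in a complex neighborhood of the point, independent of $y \in K$. There the integrand is holomorphic in $(x,t)$ and dominated by the integrable function $C\abs{v(y)}(1+\abs{y}^2)^{-n/2-s}$.

For $x \in W$ and $k \geq 0$, the derivative $\partial_t^k U(x,0)$ is a constant multiple of
\[
F_k(x) = \int_K \frac{v(y)}{\abs{x-y}^{n+2s+2k}} \,dy.
\]
The hypothesis and \eqref{off_support} give $F_0 = 0$ in $W$. Since $\Delta \abs{x}^{-a} = a(a+2-n)\abs{x}^{-a-2}$ for $x \neq 0$, we also have
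\[
\Delta F_k = (n+2s+2k)(2s+2k+2) F_{k+1} \quad \text{in $W$}.
\]
Hence every $F_k$ vanishes in $W$. As $W$ is open, all derivatives $\partial_x^{\alpha} \partial_t^k U$ vanish on $W \times \{0\}$, and so $U \equiv 0$ in $D$ by analyticity.

Finally, let $P(x) = (1+\abs{x}^2)^{-n/2-s}$, which is positive and integrable. For $t>0$ the function $t^s U(\,\cdot\,,t)$ is the convolution of $v$ with $t^{-n/2} P(\,\cdot\,/\sqrt{t})$. These kernels are $\norm{P}_{L^1}$ times an approximate identity, so
\[
0 = t^s U(\,\cdot\,,t) \to \norm{P}_{L^1} \, v \quad \text{in $L^2(\mR^n)$ as $t \to 0^+$}.
\]
Thus $v=0$.
\end{proof}

\begin{Remark}
The Caffarelli--Silvestre extension of $v$ at height $h$ is a constant multiple of $h^{2s} U(x,h^2)$. When $v|_W = 0$, the factor $h^{2s}$ is the only obstruction to its analyticity across $W \times \{0\}$, and the proof works because this factor has been removed. The case $v \in H^{-r}(\mR^n)$ in \cite[Theorem 1.2]{GSU}, which we do not need, follows as it does there: the mollifications of $v$ lie in $L^2(\mR^n)$ and satisfy the hypothesis in a smaller ball.
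\end{Remark}

\section{Inverse problem} \label{sec_inverse_problem}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Since $\Omega$ is bounded, $q_1-q_2 \in L^2(\Omega)$. By Lemma \ref{lemma_solvability} there is $w \in \Ht$ with
\begin{equation} \label{source_problem}
((-\Delta)^s+q_1) w = q_1-q_2 \quad \text{in $\Omega$}.
\end{equation}
It suffices to prove that $w=0$.

Let $f \in C^{\infty}_c(W_1)$, and let $u_j$ be the solution with potential $q_j$ and exterior value $f$. The difference $u_1-u_2$ lies in $\Ht$, so it vanishes in $W_2$. By the equality of the measurements, so does $(-\Delta)^s(u_1-u_2)$. Theorem \ref{thm_uniqueness} gives $u_1=u_2$, and subtracting the two equations gives
\[
(q_1-q_2)u_1 = 0 \quad \text{in $\Omega$}.
\]
Since $f$ vanishes in $\Omega$, it follows that
\[
((-\Delta)^s w, f) = B_{q_1}(w,f) = B_{q_1}(w,f-u_1) = -\int_{\Omega} (q_1-q_2) u_1 \,dx = 0.
\]
The second equality is the equation for $u_1$ tested with $w \in \Ht$, and the third is \eqref{source_problem} tested with $f-u_1 \in \Ht$.

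As $f \in C^{\infty}_c(W_1)$ was arbitrary, $(-\Delta)^s w = 0$ in $W_1$. Also $w=0$ in $W_1$, because $w \in \Ht$. A second application of Theorem \ref{thm_uniqueness} gives $w=0$, and then $q_1=q_2$ by \eqref{source_problem}.
\end{proof}

\end{document}
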